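\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\calV}{{\mathcal V}}
\newcommand{\calY}{{\mathcal Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\one}{\mathbf 1}
\newcommand{\hn}{\widehat\nabla}
\newcommand{\inner}[2]{\langle#1,#2\rangle}
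\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\trk}{\operatorname{Tr}^+K}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Box}{\square}

\begin{document}

\title{Low-energy states in an arbitrary magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borthwick and Uribe proved that the projector onto the low-energy states of the
Laplacian on high powers $L^k$ of a line bundle has the structure of a Szeg\H{o}
projector, if the manifold is compact and the curvature is non-degenerate. We
remove both hypotheses. The kernel has a complete expansion near every point at
which the field varies slowly relative to itself. The constants depend neither on
the ratios of the field strengths nor on the rest of the manifold. For an
arbitrary field on a compact manifold of even dimension, the expansion is in
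powers of $(k\kappa_1^3)^{-1/2}$, where $\kappa_1$ is the smallest field strength,
and its range of validity is optimal. In the remaining zone we find the order of
magnitude of the density of states, and show that the smoothed density is governed
by the one-jet of the field.
\end{abstract}

\maketitle

\section{Introduction}

Consider a Riemannian manifold $(X,g)$ of dimension $2n$, together with a
Hermitian line bundle $L$ and a unitary connection on it. Locally the connection
is $d-iA$, and the magnetic field is $\omega=dA$. Define $K$ by
$g(u,Kv)=\omega(u,v)$ and write its eigenvalues as $\pm i\kappa_j$, with
\[
0\le\kappa_1\le\dots\le\kappa_n .
\]
These field strengths are locally Lipschitz functions on $X$. With
$\trk=\sum\kappa_j$, we study the operators
\[
\Box_k={\nabla^{(k)}}^*\nabla^{(k)}-k\trk,\qquad
\Pi_{k,\lambda}=\one_{[-\lambda,\lambda]}(\Box_k)
\]
on sections of $L^k$. If $X$ is not compact, $\Box_k$ stands for any self-adjoint
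extension from $C_0^\infty$. Kernels refer to the Riemannian measure, and we put
\[
\rho_k(x)=\prod_{j=1}^n\frac{k\kappa_j(x)}{2\pi}.
\]

Suppose for a moment that $X$ is compact and $\kappa_1>0$ everywhere. For large
$k$ the spectrum of $\Box_k$ then lies in $[-C,C]\cup[k/C,\infty)$
\cite{GU,MM1}. Sections of $L^k$ are equivariant functions on the unit circle
bundle $P\subset L^*$, so $\sum_k\Pi_{k,C}$ is a projector on $L^2(P)$. Borthwick
and Uribe \cite[Theorem 1.2]{BU} proved that it is an Hermite Fourier integral
operator in the sense of \cite{BG}, associated with the diagonal of the vertical
cone in $T^*P$. Its symbol is the projector onto the ground state of the harmonic
oscillator.

For a general field there is no spectral gap and no almost-complex structure. As
$\kappa_1\to0$ the ground state also becomes arbitrarily elongated. We will
describe $\Pi_{k,\lambda}$ in terms of a local length scale. For a coordinate
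index $1\le p\le 2n$ write $[p]=\lceil p/2\rceil$, and fix a sequence of constants
$M=(M_0,M_1,\dots)$.

\begin{definition}
Let $\kappa_j=\kappa_j(x_0)>0$. A length $\ell$ is \textit{admissible} at $x_0$ if
there is a chart $\{|x|<\ell\}$ centered at $x_0$ in which $g(0)=I$,
$\omega(0)=\sum\kappa_j\,dx_{2j-1}\wedge dx_{2j}$, and, for all $\alpha$,
\begin{equation}\label{adm}
|\del^\alpha g_{pq}|\le M_{|\alpha|}\ell^{-|\alpha|},\qquad
|\del^\alpha\omega_{pq}|\le M_{|\alpha|}\ell^{-|\alpha|}
(\kappa_{[p]}\kappa_{[q]})^{1/2}.
\end{equation}
In that case we trivialize $L$ by parallel transport along rays and set
\[
\eps=(k\kappa_1\ell^2)^{-1/2},\qquad y_p=(k\kappa_{[p]})^{1/2}x_p .
\]
\end{definition}

The spectral gap survives in the following local form.

\begin{lemma}\label{Gap}
There are constants $C_0,c,C_N>0$, depending only on $n$, $M$ (and $N$), with the
following property. Let $\ell$ be admissible at $x_0$, and let $\Theta$ be the
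spectral projector of $\Box_k$ for the set
$\{C_0\ell^{-2}<|s|\le k\kappa_1(x_0)/8\}$. Then
$\norm{\Theta f}\le C_N\eps^N\norm f$ for all $N$ and all $f$ supported in
$|x|\le c\ell$.
\end{lemma}

We can now state the main theorem.

\begin{theorem}\label{Main}
Let $0<\theta<2$. There are constants $C_0,c,C_N>0$, depending only on $n$,
$\theta$, $M$ (and $N$), with the following property. If $\ell$ is admissible at
$x_0$ and
\begin{equation}\label{window}
C_0\ell^{-2}\le\lambda\le\theta k\kappa_1(x_0),
\end{equation}
then for every $N$
\begin{equation}\label{expansion}
\Pi_{k,\lambda}(x,x_0)=\rho_k(x_0)\Bigl(\one_{|x|\le c\ell}\,e^{-|y|^2/4}
\sum_{r<N}\eps^rp_r(y)+R_N(x)\Bigr),
\end{equation}
where
\[
\sup_{|x|\le c\ell}|R_N|+\rho_k(x_0)^{1/2}\norm{R_N}_{L^2(X)}\le C_N\eps^N .
\]
Here $p_0=1$, and $p_r$ is a polynomial of parity $(-1)^r$, determined by $\ell$
and the Taylor series of $g$ and $\omega$ at $x_0$. Its degree and coefficients
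are bounded in terms of $n$, $r$ and $M$.
\end{theorem}

Nothing is assumed outside the chart, and nothing is assumed about
$\kappa_n/\kappa_1$, which may exceed every power of $1/\eps$. The restriction
$\theta<2$ is necessary, since a constant field on a flat torus has its second
Landau level at $2k\kappa_1$.

On a compact subset of $\{\kappa_1>0\}$ a fixed $\ell$ is admissible. This leads
to the following extension of the theorem of Borthwick and Uribe.

\begin{corollary}\label{Hermite}
Let $X$ and $\omega$ be arbitrary, and let $\lambda_k\to\infty$,
$\lambda_k=o(k)$. Over $\{\kappa_1>0\}\times\{\kappa_1>0\}$ the kernel of
$\sum_{k\ge1}\Pi_{k,\lambda_k}$ is an Hermite distribution, with the same class
and symbol as in \cite[Theorem 1.2]{BU}. Over a relatively compact open subset of
$\{\kappa_1>0\}$, any sufficiently large constant may be used for $\lambda_k$.
\end{corollary}

The uniformity in Theorem \ref{Main} is needed when $x_0$ approaches the
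degenerate set or the field varies with a parameter, as in the next three cases.

\begin{proposition}\label{Scales}
Let $X$ be compact. In each case below there are $M$ and $c>0$ such that the given
length is admissible at every $x_0$ with $\kappa_1(x_0)>0$.
\begin{enumerate}
\item For any $\omega$: $\ell=c\,\kappa_1(x_0)$.
\item If $\omega(\cdot,J\cdot)$ is symmetric and non-negative for a smooth
orthogonal almost-complex structure $J$: $\ell=c\,\kappa_1(x_0)^{1/2}$.
\item Let $\tau:X\to X'$ be a submersion, $\omega$ non-degenerate on its fibers,
and $\omega'$ symplectic on $X'$. For the fields $\omega+t\,\tau^*\omega'$:
$\ell=c$, uniformly for all large $t$.
\end{enumerate}
\end{proposition}

For an arbitrary field, then, the only zone not covered is
$k\kappa_1^3\le C$. To describe it, let $\Box^x_k$ be the operator on the Euclidean
space $T_xX$ whose field is the first-order Taylor polynomial of $\omega$ in normal
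coordinates at $x$. To keep this field bounded, we multiply the quadratic part of
its potential by a fixed cutoff function, equal to one near the origin.

\begin{theorem}\label{Degenerate}
Let $X$ be compact and $\omega$ arbitrary. There is $a_0$ such that
$\Box_k\ge-a_0k^{2/3}$ and the following hold uniformly in $x\in X$.
\begin{enumerate}
\item $\Pi_{k,\lambda}(x,x)\asymp\prod_j(k\kappa_j(x)+\lambda)$ for all $k$ and all
$\lambda\ge a_0k^{2/3}$.
\item For every continuous $f$ with compact support, as $k\to\infty$,
\[
f(k^{-2/3}\Box_k)(x,x)=f(k^{-2/3}\Box_k^x)(0,0)
+o\Bigl(\prod_j(k\kappa_j(x)+k^{2/3})\Bigr).
\]
\end{enumerate}
\end{theorem}

We do not obtain an expansion of the sharp projector in that zone. It cannot in
general have the form \eqref{expansion}, by the last part of the next result.

\begin{corollary}\label{Optimal}
Let $X$ be compact, $\omega$ arbitrary and $\lambda_k=k^{2/3}$. Then
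\eqref{expansion} holds with $\eps\asymp(k\kappa_1^3)^{-1/2}$ wherever
$k\kappa_1^3\ge C$. Moreover:
\begin{enumerate}
\item $\Pi_{k,\lambda_k}(x,x)/\rho_k(x)\to1$ uniformly on
$\{k\kappa_1^3\ge R_k\}$, whenever $R_k\to\infty$;
\item $\sup_{x\in X}|\Pi_{k,\lambda_k}(x,x)-\rho_k(x)|=O(k^{n-1/3})$.
\end{enumerate}
For every $n$ there is a field such that, however $\lambda_k$ is chosen, the
convergence in (1) fails for every bounded sequence $R_k$, and the left side of (2)
is not $o(k^{n-1/3})$.
\end{corollary}

For non-degenerate fields, expansions of the kernel were obtained independently of
\cite{BU} by Ma and Marinescu \cite{MM2}. They have been extended to a fixed
neighborhood of the diagonal \cite{K1}, to bounded geometry \cite{KMM}, and to
higher Landau levels \cite{Cha,K2}. In these papers the $\kappa_j$ are bounded
above and below. Faure \cite{F} has remainders controlled by a local small
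parameter, for a class of metrics on cotangent bundles with all $\kappa_j=1$.
Kordyukov's expansion of Schwartz functions of the Bochner--Schr\"odinger operator
\cite{K3} covers windows of width proportional to $k$ at a fixed non-degenerate
point.

The closest work on degenerate fields is that of Hsiao and Marinescu \cite{HM},
for holomorphic bundles. Refining Berman's local Morse inequalities \cite{Be}, they
expand the low-energy spectral function locally uniformly on the non-degenerate
set, and bound it by $\eps k^n$, for any $\eps>0$, close to the degenerate set.
Expansions at degenerate points of semipositive holomorphic bundles are proved,
under further hypotheses, in \cite{MS,Chi}. The energy scale $k^{2/3}$ goes back to
Montgomery \cite{Mo}, and on surfaces the division into an outer and an inner zone
is used by Ivrii \cite{I}. For $n=1$, Theorem \ref{Main} is essentially a rescaled
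and localized form of the known expansion. The main new point is its uniformity in
$\kappa_n/\kappa_1$ for $n\ge2$, without integrability.

\medskip
\textit{Plan of the proof.}
Take $\ell=1$. Freezing the coefficients of $\Box_k$ at $x_0$ produces errors of
size $\eps k\kappa_n$, which can be far larger than the gap $2k\kappa_1$ of the
frozen operator. In \S\ref{frames} we construct a frame in which the field is
constant and $\Box_k$ is nearly a sum of squares of annihilation operators. We use
its flows as coordinates, in order of increasing field strength, and choose a
triangular gauge. Each annihilation operator then differs from its model by an
error whose size does not depend on the $\kappa_j$. In \S\ref{model} we show that
the model resolvent absorbs such errors. The projector is constructed in
\S\ref{projector}, and \S\ref{degenerate} treats the degenerate zone.

Several ideas are borrowed. The use of a Dirac operator to find a gap comes from
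\cite{MM1}, the formal resolvent series from \cite{MM2}, and the exponential
weights from \cite{CT}. Coordinates defined by successive flows are standard in
sub-Riemannian geometry. Approximation of the heat kernel by Mehler's kernel goes
back to \cite{Bi,Bo}.

\section{Adapted frames and coordinates}\label{frames}

Replacing $g$ by $\ell^{-2}g$ and $x$ by $x/\ell$, we may assume $\ell=1$. We may
also assume that $\eps$ is small: otherwise Lemma \ref{Gap} is trivial, and
\eqref{window} is empty for large $C_0$. Put
\[
d_p=(k\kappa_{[p]})^{1/2}=\gamma_p/\eps,\qquad
1=\gamma_1\le\dots\le\gamma_{2n},\qquad D=\operatorname{diag}(d_p).
\]
The matrix of $k\omega$ is $D\beta(x)D$, where $\beta(0)=\Omega$ is block diagonal
with blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

In the proofs of Lemma \ref{Gap} and Theorem \ref{Main}, \textit{constants never
depend on $\eps$ or the $\gamma_p$}. We write $f\in\calB$ if $f$ is independent of
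$k$ and each of its derivatives, including $f$ itself, is bounded by such a
constant. For matrices this is meant entrywise. Thus $g,\beta\in\calB$. Cutoff
functions are real and belong to $\calB$.

We first extend the data to $\bbR^{2n}$. For a small $c_0$, let $\psi$ be smooth,
with $\psi(t)=t$ for $|t|\le c_0$, $\psi'=0$ for $|t|\ge3c_0$, $|\psi|\le2c_0$ and
$|\psi'|\le1$. With $\Psi(x)=(\psi(x_1),\dots,\psi(x_{2n}))$, take the metric
$(g_{pq}\circ\Psi)$ and the closed form $\omega(0)+\Psi^*(\omega-\omega(0))$.
Because $d\Psi$ is diagonal, the new $g$ and $\beta$ are in $\calB$ and are within
$O(c_0)$ of $I$ and $\Omega$ everywhere. Let $\Box'$ be the Friedrichs extension of
the resulting operator. It agrees with $\Box_k$ on $|x|<c_0$.

\subsection{The operators $Z_j$}

\begin{lemma}\label{Frame}
If $c_0$ is small, there is a matrix $E(x)$, a smooth function of
$(g(x),\beta(x))$, such that
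\[
E^tD\beta DE=D\Omega D,\qquad G:=E^tgE\ \text{ commutes with }\Omega .
\]
Both $E$ and $\hat E=DED^{-1}$ belong to $\calB$, equal $I$ at $0$, and are within
$O(c_0)$ of $I$.
\end{lemma}

\begin{proof}
Give real matrices the norm $|F|+|\hat F|$, where $\hat F=DFD^{-1}$. Let $F^+$ and
$F^-$ be the parts of $F$ that commute and anticommute with $\Omega$. We must solve
\[
\bigl(\hat E^t\beta\hat E-\Omega,\ (E^tgE)^-\bigr)=0 .
\]
In this norm the left side is a polynomial map with uniform bounds. Its
differential in $E$ at $(E,g,\beta)=(I,I,\Omega)$ is
\[
F\mapsto(R,R')=\bigl(\hat F^t\Omega+\Omega\hat F,\ (F^t+F)^-\bigr),
\]
with $R$ antisymmetric and $R'=R'^-$ symmetric. By the implicit function theorem it
suffices to find a uniformly bounded right inverse.

We work with $2\times2$ blocks, and write $\Omega$ also for one block. On the
diagonal $R_{jj}=s\Omega$, and we take $F_{jj}=(sI+R'_{jj})/2$. For $j<l$ let
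$\tau=\gamma_{2j}/\gamma_{2l}\le1$, $U=F_{jl}$ and $W=(\hat F_{lj})^t$. Then
$\hat F_{jl}=\tau U$ and $F_{lj}=\tau W^t$, so it is enough to bound $U$ and $W$.
The equations are
\[
W^++\tau U^+=\Omega^{-1}R_{jl}^+,\qquad
-W^-+\tau U^-=\Omega^{-1}R_{jl}^-,\qquad
\tau W^-+U^-=R'_{jl}.
\]
Solve the first with $U^+=0$. The other two form a system with determinant
$-(1+\tau^2)$.
\end{proof}

Define
\begin{gather*}
e_p=\sum_qE_{qp}\del_q,\qquad \nabla_p=\nabla^{(k)}_{e_p},\qquad
\hn_p=d_p^{-1}\nabla_p,\\
Z_j=\nabla_{2j-1}+i\nabla_{2j},\qquad \bar Z_j=\nabla_{2j-1}-i\nabla_{2j}.
\end{gather*}
Then $Z_j^*+\bar Z_j\in\calB$. Let $\calT$ be the class of operators
$\sum(\bar Z_jf_j+f_j'Z_j)+f$ with coefficients in $\calB$. It contains
$\nabla^{(k)}_v$ for every vector field $v\in\calB$. Writing
$\norm{Zu}^2=\sum\norm{Z_ju}^2$ and integrating by parts, we have
\begin{equation}\label{first}
|\inner{Tu}v|\le C(\norm{Zu}\norm v+\norm u\norm{Zv}+\norm u\norm v),
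\qquad T\in\calT .
\end{equation}
Since $k\omega(e_p,e_q)=(D\Omega D)_{pq}$,
\begin{equation}\label{comm}
[Z_j,Z_l]\in\calT,\qquad [Z_j,Z_l^*]\in2d_{2j}^2\delta_{jl}+\calT .
\end{equation}

The inverse $(G^{pq})$ of $G$ commutes with $\Omega$. Hence
\[
\sum G^{pq}\nabla_p\nabla_q=\tfrac12\sum h^{jl}(\bar Z_jZ_l+Z_l\bar Z_j),
\]
where $h\in\calB$ is Hermitian and close to $I$, $h(0)=I$, and
$h^{jj}=G^{2j,2j}=G^{2j-1,2j-1}$. In the frame $e_p$ we have $kK=G^{-1}D^2\Omega$.
The matrix $G^{-1}D^2$ commutes with $\Omega$ and is diagonalizable with positive
eigenvalues. Therefore
$k\trk=\frac12\operatorname{tr}(G^{-1}D^2)=\sum h^{jj}d_{2j}^2$, and \eqref{comm}
gives
\begin{equation}\label{BK}
\Box'\in-\sum\bar Z_jh^{jl}Z_l+\calT .
\end{equation}
In particular,
\begin{equation}\label{form}
\tfrac12\norm{Zu}^2-C\norm u^2\le\inner{\Box'u}u\le2\norm{Zu}^2+C\norm u^2 .
\end{equation}

For a cutoff $\chi$ one has
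$\inner{\Box'\chi u}{\chi u}=\operatorname{Re}\inner{\Box'u}{\chi^2u}
+\norm{\,|d\chi|u}^2$. With \eqref{form} this bounds $Z_j\chi u$, and then
\eqref{first} and \eqref{comm} bound $d_{2j}^{-1}Z_j^*\chi u$. The result is
\begin{equation}\label{Cacc}
\eps\norm{Z\chi u}+\sum_p\norm{\hn_p\chi u}\le
C\bigl(\norm u_{L^2(\supp\chi)}+\eps^2\norm{\Box'u}_{L^2(\supp\chi)}\bigr)
\end{equation}
for $u\in H^2_{\rm loc}$.

\subsection{Proof of Lemma \ref{Gap}}

We first show that $\Box'$ has a gap. Let $\mathsf e_j$ be exterior multiplication
by the $j$-th basis vector on $\bigwedge\bbC^n$, and let
$\calD=\sum(\mathsf e_jZ_j+\mathsf e_j^*Z_j^*)$. This symmetric first-order operator
on $\bbR^{2n}$ has a bounded principal symbol, so it is essentially self-adjoint on
$C_0^\infty$. By \eqref{comm},
$\calD^2=\sum Z_j^*Z_j+2\sum d_{2j}^2\mathsf e_j\mathsf e_j^*$ modulo a matrix with
entries in $\calT$. If $s=s_0+s_+$ is the splitting into degree zero and positive
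degree, then
\[
\norm{\calD s}^2\ge\tfrac12\norm{Zs}^2+2\eps^{-2}\norm{s_+}^2-C\norm s^2 .
\]
Thus $\calD^2\ge\eps^{-2}$ on odd forms. As $\calD$ exchanges parities, the same
bound holds on $(\ker\calD)^\perp$. For $s\in\ker\calD$ we get
$\norm s\le2\norm{s_0}$ and $\norm{Zs_0}\le C\norm{s_0}$. So
$V=\{s_0:s\in\ker\calD\}$ is closed in $L^2$ and lies in the form domain of
$\Box'$. If $u\perp V$ is in the form domain, then $u\perp\ker\calD$, whence
$\norm{Zu}=\norm{\calD u}\ge\eps^{-1}\norm u$.

By \eqref{form}, the form of $\Box'$ is at most $C_1\norm u^2$ on $V$ and at least
$\frac13\eps^{-2}\norm u^2$ on $V^\perp$. For $C_1<\mu<\frac13\eps^{-2}$ and
$u=u_1+u_2\in V\oplus V^\perp$, it follows that
$\operatorname{Re}\inner{(\Box'-\mu)u}{u_2-u_1}$ is at least a positive multiple of
$\norm u^2$. Hence, enlarging $C_1\ge1$ if necessary,
\[
\operatorname{spec}\Box'\subset[-C_1,C_1]\cup[\tfrac13\eps^{-2},\infty).
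\]
Let $\Pi'$ be the projector for the first interval.

Next we localize the resolvent on the boundary of the annulus
$3C_1\le|z|\le\frac14\eps^{-2}$. Let $\phi\in\calB$ be real, zero for
$|x|\le c_0/4$ and one for $|x|\ge c_0/2$. Write
$T^\zeta=e^{\zeta\phi}Te^{-\zeta\phi}$, and
$\norm u_*^2=\norm{Zu}^2+\eps^{-2}\norm u^2$. On the outer circle,
$(\Box'-z)^{-1}$ is uniformly bounded from the dual norm to $\norm\cdot_*$, by the
spectral theorem and \eqref{form}. By \eqref{BK}, the form of $(\Box')^\zeta-\Box'$
is bounded by $C\eps\zeta\norm u_*\norm v_*$ for $0\le\zeta\le1/\eps$. So for a
small $c$ and $0\le\zeta\le c/\eps$, the conjugated resolvent has $L^2$ norm
$O(\eps^2)$ on the outer circle. Integration gives
\[
\norm{(\Pi')^\zeta}\le C,\qquad\norm{(\Box'\Pi')^\zeta}\le C\eps^{-2}.
\]
By the three-lines theorem $\log\norm{(\Box'\Pi')^\zeta}$ is convex in $\zeta$, and
$\norm{\Box'\Pi'}\le C_1$. At $\zeta=\eps^{-1/2}$ we therefore have
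$\norm{(\Box'\Pi')^\zeta}\le2C_1$. On the inner circle,
\[
(\Box'-z)^{-1}=(\Box'\Pi'-z)^{-1}\Pi'
+\frac1{2\pi i}\oint_{|z'|=\frac14\eps^{-2}}(\Box'-z')^{-1}\frac{dz'}{z'-z},
\]
and both terms stay bounded after conjugation with this $\zeta$.

Let $f$ be supported in $|x|\le c_0/4$, with $\norm f=1$, and put
$w(z)=(\Box'-z)^{-1}f$. We have shown that on both circles $w(z)$ has norm
$O(e^{-1/\sqrt\eps})$ in $L^2(|x|\ge c_0/2)$. Take
$\chi\in C_0^\infty(|x|<c_0)$ equal to one for $|x|\le3c_0/4$. Then on $X$
\[
(\Box_k-z)\chi w=f+[\Box',\chi]w .
\]
The commutator is in $\calT$. Pair the last term with $u\in\Ran\Theta$, use
\eqref{first}, and apply \eqref{Cacc} to $w$ and to $u$ near $\supp d\chi$. This
gives
\[
\Theta\chi w(z)=(\Box_k-z)^{-1}\Theta f+O(\eps^\infty),
\]
provided $C_0\ge4C_1$. Integrate over the boundary of the annulus. The left side is
holomorphic in the annulus, so $\Theta f=O(\eps^\infty)$. \qed

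\subsection{The coordinates}

Let $\varphi_p^t$ be the flow of $e_p$. Given a center $x_*$, put
\[
\Phi(\xi)=\varphi_{2n}^{\xi_{2n}}\circ\dots\circ\varphi_1^{\xi_1}(x_*),
\qquad\eta=D\xi .
\]
On a ball $|\xi|<c_1$ of fixed radius, $\Phi$ is a diffeomorphism, and the
derivatives of $\Phi$ and $\Phi^{-1}$ are uniformly bounded.

Let $\calR$ be the ring of polynomials in $(\eps,\eta)$ whose coefficients are
functions of $\xi$ in $\calB$. Degrees, like all constants, are understood to be
uniformly bounded. Note that $1/d_p$ and $\xi_p=\eps\eta_p/\gamma_p$ lie in
$\eps\calR$. The ring is stable under $\del/\del\eta_p$, and under $\del/\del\eps$
at fixed $\eta$. Finally, let
\[
A^0=\tfrac12\sum_j(\eta_{2j-1}\,d\eta_{2j}-\eta_{2j}\,d\eta_{2j-1}),\qquad
\pi_p=\del/\del\eta_p-iA^0_p .
\]

\begin{lemma}\label{Chart}\mbox{}
\begin{enumerate}
\item $D(\Phi(\xi)-x_*)=(I+F(\xi))\eta$, where $F\in\calB$ and $|F|\le1/3$. If
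$x_*=0$ then $F(0)=0$.
\item In a suitable unitary frame of $L$, the potential of $L^k$ is
$A^0+\sum A'_p\,d\xi_p$ with $A'_p\in\calR$. The operator $\nabla_p-d_p\pi_p$
belongs both to $\calR+\sum\calR\pi_q$ and to $\calR+\sum\calR\hn_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take as the $q$-th column of $I+F$ the average of the $q$-th column of
$\hat E$ over the $q$-th leg of the path defining $\Phi(\xi)$.

For (2), let $\calV_q$ be the set of vector fields $v\in\calB$, possibly depending
on parameters, such that $d_q^{-1}Dv\in\calB$. These sets increase with $q$, and
$e_q\in\calV_q$ because $\hat E\in\calB$. Thus $\varphi_q^t(x)=x+tv_q(t,x)$ with
$v_q\in\calV_q$. For $v\in\calV_q$ it follows that
\[
(\varphi_q^t)_*v=(v+t\,\del_vv_q)\circ\varphi_q^{-t}\in v+t\calV_q .
\]
Now $\del/\del\xi_p$ is obtained by pushing $e_p$ forward by the flows with indices
$p+1,\dots,2n$ in turn. Hence
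$\del/\del\xi_p\in e_p+\sum_{q>p}\xi_q\calV_q$. Since $DE^{-1}=\hat E^{-1}D$, the
matrix $E^{-1}$ preserves $\calV_q$. As $\xi_qd_q=\eta_q$, we obtain
\begin{equation}\label{Gamma}
\frac\del{\del\xi_p}=e_p+\sum_r\Gamma_{pr}e_r,\qquad
\Gamma\in\calB,\quad\Gamma=O(|\xi|),\quad\Gamma D\in\calR .
\end{equation}

In the coordinates $\xi$ the closed form $k\omega-dA^0$ therefore has the matrix
\[
\Xi=(\Gamma D)\Omega D+D\Omega(\Gamma D)^t+(\Gamma D)\Omega(\Gamma D)^t ,
\]
so $\Xi_{qp}\in d_q\calR$ for $q>p$. Integrating one variable at a time gives the
primitive
\begin{equation}\label{gauge}
A'_p=\sum_{q>p}\xi_q\int_0^1\Xi_{qp}(\xi_1,\dots,\xi_{q-1},s\xi_q,0,\dots,0)\,ds
\ \in\ \calR .
\end{equation}
The potential $A^0+\sum A_p'\,d\xi_p$ is $k$ times a fixed primitive of $\omega$,
so it comes from a frame of $L$. In that frame \eqref{Gamma} reads
\[
d_p\pi_p-iA_p'=\nabla_p+\sum_r(\Gamma D)_{pr}\hn_r .
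\]
Inverting $I+\Gamma$, after shrinking $c_1$, we also get
\[
\nabla_p=d_p\pi_p-iA'_p-\sum_r\bigl((I+\Gamma)^{-1}\Gamma D\bigr)_{pr}
(\pi_r-iA'_r/d_r).\qedhere
\]
\end{proof}

\section{The model computation}\label{model}

On $L^2(\bbR^{2n},d\eta)$ let $a_j=\pi_{2j-1}+i\pi_{2j}$, so that
$[a_j,a_l^*]=2\delta_{jl}$. The complex conjugate operators $\bar a_j,\bar a_j^*$
commute with the $a_l,a_l^*$, and each $\eta_p$ is a linear combination of these
four families. There is an orthonormal basis
\[
\ket{\nu,\mu}=\text{const}\cdot(a^*)^\nu(\bar a^*)^\mu e^{-|\eta|^2/4},
\qquad\nu,\mu\in\bbN_0^n .
\]
By rotational symmetry $\ket{\nu,\mu}$ vanishes at $0$ unless $\nu=\mu$. Put
\[
b_j=\gamma_{2j}a_j,\qquad\calL_0=\sum b_j^*b_j,\qquad S(z)=(\calL_0-z)^{-1}.
\]
The eigenvalue of $\calL_0$ on $\ket{\nu,\mu}$ is $2\sum\gamma_{2j}^2\nu_j$, which
lies in $\{0\}\cup[2,\infty)$.

Let $\calY=\{1,\pi_1,\dots,\pi_{2n},b_1,\dots,b_n\}$, and let $\calK$ be the class
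of operators
\[
\sum_{Y,Y'\in\calY}Y'^*f_{Y'Y}Y,\qquad f_{Y'Y}\in\calR .
\]
The order of the factors matters: the large operators $b_j$ occur only on the
right, and $b_j^*$ only on the left. By Lemma \ref{Chart}, $\eps Z_j-b_j$ and
$\eps\bar Z_j+b_j^*$ lie in $\eps(\calR+\sum\calR\pi_q)$. So \eqref{BK} shows that,
on $|x|<c_0$, the operator $\calL=\eps^2\Box_k$ satisfies
\begin{equation}\label{normal}
\calL\in\calL_0+\sum b_j^*(h^{jl}-\delta_{jl})b_l+\eps\calK .
\end{equation}

We will use this to prove that low-energy states are uniformly smooth in $\eta$.
Let $\norm v_s$ be the sum of the $L^2$ norms of all
$\hn_{p_1}\cdots\hn_{p_m}v$ with $0\le m\le s$, and let
\[
\calE_s(v)=\norm v_{s+1}+\sum_j\norm{\eps Z_jv}_s .
\]

\begin{proposition}\label{Regular}
There is $0<c_2\le c_0/4$ such that $\calE_{2n+2}(\chi u)\le C_\chi\norm u$ for
every cutoff $\chi\in C_0^\infty(|x|<c_2)$ and every
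$u\in\Ran\one_{[-2,2]}(\calL)$.
\end{proposition}

\subsection{The model resolvent}

For $s,t\in\bbZ$, let $H^s$ be the space with norm $\norm{(1+|\nu|)^{s/2}u}$, and
let $H^{s,t}=(1+|\eta|^2)^{-t}H^s$. For $s\ge0$ the norm of $H^s$ is equivalent to
the sum of the $L^2$ norms of all $\pi_{p_1}\cdots\pi_{p_m}u$ with $m\le s$.

\begin{lemma}\label{Resolvent}
For $Y,Y'\in\calY$, the operators $YS(z)Y'^*$ and $\pi_pYS(z)$ are bounded on every
$H^{s,t}$. The bounds are uniform in the $\gamma_p$ and for $z$ in compact subsets
of $\{0<|z|<2\}$.
\end{lemma}

\begin{proof}
Consider operators $T\ket{\nu,\mu}=m(\nu)\ket{\nu+\tau,\mu}$ with $\tau\in\bbZ^n$
fixed. Here $m$ is a function on $\bbZ^n$ that vanishes unless
$\nu,\nu+\tau\in\bbN_0^n$, and whose finite differences satisfy
\begin{equation}\label{diff}
|\Delta^\alpha m(\nu)|\le C_\alpha\prod_j(1+|\nu_j|)^{-\alpha_j}.
\end{equation}
Such operators are bounded on every $H^s$, and their class is stable under
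adjoints. The commutator $[a_j,T]$ has the multiplier
\[
\sqrt{2(\nu_j+\tau_j)_+}\;m(\nu)-\sqrt{2(\nu_j)_+}\;
m(\nu_1,\dots,\nu_j-1,\dots,\nu_n),
\]
which again satisfies \eqref{diff}. By taking adjoints the same holds for
$[a_j^*,T]$. Since $T$ commutes with $\bar a_j$ and $\bar a_j^*$, all iterated
commutators of $T$ with the $\eta_p$ are bounded on $H^s$. Thus $T$ is bounded on
$H^{s,t}$ for $t\ge0$, and by duality for $t<0$.

Each operator in the statement is a finite linear combination of shifts with
multipliers
\[
m=\frac{m_1m_2}{2\sum\gamma_{2j}^2\nu_j-z},
\]
where each $m_i$ is one of $1$, $\gamma_{2j}\sqrt{\nu_j}$, or $\sqrt{(\nu_j+l)_+}$
with $l\in\{-1,0,1,2\}$. The modulus of the denominator is at least
$c(1+\sum\gamma_{2j}^2\nu_j)$, so $m$ is bounded. If some of the $\nu_j$ are fixed
and the others vary in $[2,\infty)$, then $m$ stays bounded under repeated
application of $\nu_j\del/\del\nu_j$ in the latter variables. This gives
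\eqref{diff}: use the mean value theorem in the variables with
$\nu_j\ge|\alpha|+2$, and the triangle inequality in the others.
\end{proof}

\subsection{Proof of Proposition \ref{Regular}}

Let $1\le s\le2n+2$ and $v,f_0,\dots,f_n\in C_0^\infty(|x|<c_2)$. We claim that
\begin{equation}\label{apriori}
(\calL+1)v=f_0+\sum_{j\ge1}\eps\bar Z_jf_j\quad\Longrightarrow\quad
\calE_s(v)\le C\Bigl(\norm{f_0}_{s-1}+\sum_{j\ge1}\norm{f_j}_s\Bigr).
\end{equation}
If $c_2$ is small, the chart centered at any $x_*$ with $|x_*|<2c_2$ contains the
supports. In this chart use \eqref{normal} to solve for $(\calL_0+1)v$, and apply
$YS(-1)$. On $\supp v$ we have $h-I=O(c_2)$, and the $\eta$-derivatives of $h$ are
$O(\eps)$. By Lemma \ref{Resolvent}, there is an $m$ independent of $t$ such that
\begin{multline*}
\sum_Y\norm{Yv}_{H^{s,-t}}\le C_t\Bigl(\norm{f_0}_{H^{s-1,-t}}
+\sum_{j\ge1}\norm{f_j}_{H^{s,m-t}}\\
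+(c_2+\eps)\sum_Y\norm{Yv}_{H^{s,m-t}}\Bigr).
\end{multline*}

Let $\mathbf e(x)$ be the sum of the squared moduli of the functions whose norms
make up $\calE_s(v)$. Define $\mathbf f(x)$ in the same way from the right side of
\eqref{apriori}. By Lemma \ref{Chart}(2), passing between $(\pi_p,b_j)$ and
$(\hn_p,\eps Z_j)$ in these expressions costs a fixed power of $1+|\eta|$, in
either direction. Taking $t$ large we get, for some $m'>2n$,
\[
\int\frac{\mathbf e\,dx}{(1+|\eta|)^{m'}}\le
C\int\frac{\mathbf f+(c_2+\eps)^2\mathbf e}{(1+|\eta|)^{2n+1}}\,dx,
\]
with $C$ independent of $c_2$ and $x_*$. Now integrate over $|x_*|<2c_2$. By Lemma
\ref{Chart}(1), $|\eta|\asymp|D(x-x_*)|$. For $|x|<c_2$ and $\eps\le c_2$, both
weights therefore have $x_*$-integral comparable to $1/\det D$. Hence
$\int\mathbf e\le C\int\mathbf f+C(c_2+\eps)^2\int\mathbf e$, which proves
\eqref{apriori} for small $c_2$ and $\eps$.

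We now show by induction on $s$ that $\calE_s(\chi u)\le C_\chi\norm u$ for all
$\chi$ and $u$ as in the statement. Such a $u$ is smooth on the ball, by ordinary
elliptic regularity. The case $s=0$ is \eqref{Cacc}. By \eqref{BK}, $v=\chi u$
satisfies the equation in \eqref{apriori} with
\[
f_0\in\chi(\calL+1)u+\sum\eps\calB\,\eps Z_ju+\eps^2\calB u,\qquad
f_j\in\eps\calB u,
\]
all coefficients being supported in $\supp\chi$. Take a cutoff $\chi'$ equal to one
near $\supp\chi$. The right side of \eqref{apriori} is then at most
$C\calE_{s-1}(\chi'u)+C\calE_{s-1}(\chi'(\calL+1)u)$. Since $(\calL+1)u$ lies in
the same spectral subspace and has norm at most $3\norm u$, the induction is
complete. \qed

\section{Constructing the projector}\label{projector}

\subsection{Proof of Theorem \ref{Main}}

Write $\Pi=\Pi_{k,\lambda}$ and use the chart centered at $x_*=0$. We multiply the
Riemannian measure by $\det D=(2\pi)^n\rho_k(x_0)$. In the chart it becomes
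$\varrho(\xi)\,d\eta$, with $\varrho\in\calB$ and $\varrho(0)=1$. For a distribution
$f$ with compact support in $|x|<c_2$, define $\Pi f\in\Ran\Pi$ by
$\inner{\Pi f}u=\inner fu$ for $u\in\Ran\Pi$. If $\delta$ is the Dirac mass at
$\eta=0$, then
\[
\Pi_{k,\lambda}(\cdot,x_0)=(2\pi)^n\rho_k(x_0)\,\Pi\delta .
\]

Since $h(0)=I$, we have $h-I\in\eps\calR$, and \eqref{normal} becomes
$\calL\in\calL_0+\eps\calK$. Taylor expansion of the coefficients gives
\[
\calL\in\sum_{i<N}\eps^i\calL_i+\eps^N\calK ,
\]
where the $\calL_i\in\calK$ have coefficients that are polynomials in $\eta$ alone.
The expression of $\calL$ in the variable $\xi$ depends only on $\eps^2$, and $\xi$
is invariant under $(\eps,\eta)\mapsto(-\eps,-\eta)$. So $\calL_i$ has parity
$(-1)^i$. For $0<|z|<2$ define
\[
w_0(z)=S(z)\delta,\qquad w_r(z)=-S(z)\sum_{i=1}^r\calL_iw_{r-i}(z),\qquad
w=\sum_{r<N}\eps^rw_r .
\]
The Dirac mass belongs to $H^{-n-1,t}$ for every $t$. By Lemma \ref{Resolvent} and
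induction, each $Yw_r(z)$ is bounded in all these spaces, locally uniformly in $z$.

Let $w_r^-$ be the principal part of $w_r$ at $z=0$, and let
$q_r=-\operatorname{Res}_{z=0}w_r$. Write $S(z)=-P_0/z+S^\perp(z)$, where $P_0$
projects onto $\{\nu=0\}$. Only products that contain a factor $P_0$ contribute to
$w_r^-$. Now $\delta$ has components only along the $\ket{\nu,\nu}$, and each
$\calL_i$ changes $(\nu,\mu)$ by a bounded amount. Therefore $w_r^-$ and $Yw_r^-$
take values in a fixed finite-dimensional space of polynomials times
$e^{-|\eta|^2/4}$. By Cauchy's formula and the equivalence of norms on that space,
$q_r$ is bounded in the Schwartz space, and so is $Yw_r^-(z)$ for $|z|=1/16$. Also
$q_r$ has parity $(-1)^r$, and
\[
q_0=P_0\delta=(2\pi)^{-n}e^{-|\eta|^2/4}.
\]
Put $q=\sum_{r<N}\eps^rq_r$ and $w^-=\sum_{r<N}\eps^rw^-_r$.

Fix $\chi\in C_0^\infty(|x|<c_2)$ equal to one near $0$. The commutators of $\chi$
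with $Y$ and $Y^*$ are functions in $\eps\calB$ that vanish near $\xi=0$. Such
functions lie in $\eps^N\calR$ for every $N$, as one sees by factoring out
$|\xi|^{2N}$. Consequently
\begin{equation}\label{param}
(\calL-z)\chi w=\delta+\eps^N\sum_{r<N}T_rw_r ,
\end{equation}
where the $T_r\in\calK$ are independent of $z$ and have coefficients supported in
$\supp\chi$. We use this identity twice.

First let $|z|=1+\theta/2$ and $u\in\Ran\Pi$. By Proposition \ref{Regular} and Lemma
\ref{Chart}(2), $Y'(\varrho\chi'u)$ is $O(\norm u)$ in $H^{n+1,-t}$ for some $t$;
here $\chi'$ is a cutoff equal to one near $\supp\chi$. Hence
$\norm{\Pi T_rw_r}\le C$. The spectrum of $\calL$ on $\Ran\Pi$ lies in
$[-\theta,\theta]$, so
\[
\Pi\chi w(z)=(\calL-z)^{-1}\Pi\delta+O(\eps^N).
\]
Integration over the circle gives
\begin{equation}\label{half}
\norm{\Pi\chi q-\Pi\delta}\le C\eps^N .
\end{equation}

Next take principal parts in \eqref{param}. This yields
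\[
(\calL-z)\chi w^-=\chi q+\eps^N\sum_{r<N}T_rw_r^- .
\]
Let $|z|=1/16$ and $\Pi_1=\one_{\{|s|>1/8\}}(\calL)$. Pair the last identity with
$u=(\calL-\bar z)^{-1}\Pi_1f$, for $f\in L^2(X)$. Since
$\norm u+\norm{\calL u}\le C\norm f$, the estimate \eqref{Cacc} bounds
$Y'(\varrho\chi'u)$ in some $H^{0,-t}$. Thus
\[
\Pi_1\chi w^-(z)=(\calL-z)^{-1}\Pi_1\chi q+O(\eps^N).
\]
The first term on the right is holomorphic for $|z|<1/8$, so integration gives
$\Pi_1\chi q=O(\eps^N)$. By \eqref{window}, $1-\Pi\le\Pi_1+\Theta$. Lemma \ref{Gap}
was proved with $c=c_0/4$, and so it gives $\Theta\chi q=O(\eps^N)$. Together with
\eqref{half}, this proves
\begin{equation}\label{L2}
\norm{\Pi\delta-\chi q}_{L^2(X)}\le C\eps^N .
\end{equation}

For the pointwise bound, let $v=\Pi\delta-\chi q$ and let $x_*$ lie in a small ball
on a neighborhood of which $\chi=1$. Work on the set $|\eta|<1$ of the chart
centered at $x_*$. There $v$ is $O(\eps^N)$ in $L^2$. By Proposition \ref{Regular}
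and Lemma \ref{Chart}(2), it is bounded in the ordinary Sobolev space of order
$2n+2$. Interpolation and the Sobolev inequality give $|v(x_*)|\le C\eps^{N/2}$.
Applying this with $2N$ in place of $N$ improves the bound to $C\eps^N$.

It remains to return to the coordinates and the frame of the statement. By Lemma
\ref{Chart}(1), $\eta=(I+F_1(x))y$ with $F_1\in\calB$, $F_1(0)=0$ and
$|F_1|\le1/2$. So $(x,y)$ and $(\xi,\eta)$ define the same ring $\calR$, and
$\eta-y\in\eps\calR$. The potential of Lemma \ref{Chart}(2) thus lies in
$A^0(y)+\eps\sum\calR\,dy_p$. Since $A^0$ vanishes along rays, passing to the radial
frame multiplies $q$ by $e^{i\eps\vartheta}$, with $\vartheta\in\calR$ real.

Expand $(2\pi)^ne^{i\eps\vartheta}q(\eta)$ by Taylor's formula in $\eps$, at fixed
$y$. The coefficients have the form $p_r(y)e^{-|y|^2/4}$. Because
$|\eta|\ge|y|/2$, the remainder is $O(\eps^Ne^{-|y|^2/20})$. Under
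$(\eps,y)\mapsto(-\eps,-y)$ the variable $\eta$ changes sign, while $\eps\vartheta$,
which is $\eps^{-2}$ times a function of $x$, does not. So $p_r$ has parity
$(-1)^r$. The construction of $p_r$ used only the Taylor series of $g$ and $\omega$
at $0$. \qed

\subsection{Proof of Corollary \ref{Hermite}}

On a compact subset of $\{\kappa_1>0\}$ we use a fixed $\ell$. Then
$\eps\asymp k^{-1/2}$, and \eqref{window} holds for large $k$. By elliptic
estimates, each derivative of the kernel is locally bounded by a power of $k$. By
interpolation, an $O(k^{-\infty})$ bound in $L^2$ for such kernels, or for their
differences, then holds locally in $C^\infty$. In particular, Theorem \ref{Main}
shows that $\sum\Pi_{k,\lambda_k}$ is smooth over pairs of distinct non-degenerate
points.

By Darboux's theorem, a small ball around a non-degenerate point embeds
symplectically in the standard torus $\bbR^{2n}/\sqrt{2\pi}\,\bbZ^{2n}$. The torus
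carries a line bundle whose curvature is its symplectic form. Over the ball this
bundle is isomorphic to $L$, with its connection. After shrinking the ball, extend
$g$ to the torus. Theorem \ref{Main} gives the same expansion on both manifolds.
Near the chosen point, our kernel therefore differs by a smooth function from that
of the torus, to which \cite[Theorem 1.2]{BU} applies. \qed

\subsection{Proof of Proposition \ref{Scales}}

In (1) and (2) we use normal coordinates, in which all derivatives of $g$ and
$\omega$ are bounded. In (1) this gives \eqref{adm} for $|\alpha|\ge1$, and the
case $\alpha=0$ follows from the mean value theorem.

In (2) it gives \eqref{adm} for $|\alpha|\ge2$. By Taylor's formula it remains to
show that
\begin{equation}\label{Glaeser}
|d\omega_{pq}(0)|\le C\max(\kappa_{[p]},\kappa_{[q]})^{1/2}.
\end{equation}
Let $Q=\omega(\cdot,J\cdot)$. At the origin $KJ=|K|$, so
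$Q(0)=\operatorname{diag}(\kappa_{[p]})$ and $J(0)$ preserves each plane
$(x_{2j-1},x_{2j})$. A non-negative function with bounded $C^2$ norm on a fixed ball
satisfies $|df(0)|\le Cf(0)^{1/2}$. Applying this to
$Q(\del_p\pm\del_q,\del_p\pm\del_q)$ gives \eqref{Glaeser} for $Q_{pq}$. It follows
for $\omega_{pq}=\sum_rJ^r_pQ_{rq}$.

In (3), let $K_t$ be the endomorphism of the field at $x_0$, and let $Q$ be the
orthogonal projector onto $(\ker d\tau)^\perp$ there. Non-degeneracy of $\omega'$
gives $|K_tu|\ge ct|Qu|-C|u|$. Testing against vertical vectors gives
$|K_tu|\ge c|u|-C|Qu|$. Hence $|K_tu|\asymp|(1+tQ)u|$ for large $t$. The square root
is operator monotone, so $|K_t|\asymp1+tQ$. Take a chart in which $\tau$ is linear,
and normalize it at $x_0$ by a linear map. Then
$\kappa_{[p]}\asymp1+t|Q\del_p|^2$, while every derivative of the $(p,q)$ component
of the field is $O(1+t|Q\del_p||Q\del_q|)$. \qed

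\section{The degenerate zone}\label{degenerate}

Now $X$ is compact, and constants depend on $(X,g,\omega)$. Use normal coordinates
at $x_0$ in which $\omega(0)=\sum\kappa_j\,dx_{2j-1}\wedge dx_{2j}$. Choose the
potential $A^0+\sum A'_p\,dx_p$ for $L^k$, where $A^0$ is the symmetric potential of
$k\omega(0)$, and $A'$ is given by the formula in \eqref{gauge} with
$\Xi=k(\omega-\omega(0))$ and $\xi=x$. Put
\[
\sigma_j=k\kappa_j(x_0)+1/t,\qquad\sigma(t,x_0)=\prod_j\sigma_j,\qquad
U(t)=e^{-t\Box_k}(\cdot,x_0).
\]
Let $H(t)$ be the heat kernel of the frozen operator,
\[
\prod_j\frac{k\kappa_j}{2\pi(1-e^{-2tk\kappa_j})}
\exp\Bigl(-\frac{k\kappa_j}4\coth(tk\kappa_j)(x_{2j-1}^2+x_{2j}^2)\Bigr),
\]
multiplied by a fixed cutoff. This is Mehler's formula, read as a limit when
$\kappa_j=0$.

\begin{lemma}\label{Heat}
There is $T_0>0$ such that, for all $x_0$ and $0<t\le T_0k^{-2/3}$,
\[
\norm{U(t)-H(t)}_{L^1}+\sigma(t,x_0)^{-1}\norm{U(t)-H(t)}_{L^\infty}
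\le Ck^{2/3}t .
\]
The same holds for the operators $\Box_k^x$, uniformly in $x$.
\end{lemma}

\begin{proof}
Let $t\le k^{-2/3}$. Both coefficients in the $j$-th factor of $H$ are comparable to
$\sigma_j$. We estimate $R=(\del_t+\Box_k)H$ by multiples of
$\sigma\exp(-c\sum\sigma_{[p]}x_p^2)$. A factor $x_p$ costs
$\sigma_{[p]}^{-1/2}\le t^{1/2}$, and a frozen covariant derivative $\nabla^0_p$
costs $\sigma_{[p]}^{1/2}$. By \eqref{gauge},
\[
|A'_p|\le Ck|x|\sum_{q>p}|x_q|,\qquad|dA'_p|\le Ck|x| .
\]
So $A'_p$ costs $kt^{1/2}\sigma_{[p]}^{-1/2}\le\sigma_{[p]}^{1/2}$. The terms
$A'_p\nabla^0_p$, $(A_p')^2$, $\del A'$ and $k(\trk(x)-\trk(0))$ therefore cost at
most $Ckt^{1/2}$. The terms due to $g-I=O(|x|^2)$ and to the cutoff cost at most
$Ct\sigma_n\le C(1+kt)$. Altogether,
\[
|R(t)|\le Ck^{2/3}\sigma(t,x_0)\exp\Bigl(-c\sum\sigma_{[p]}x_p^2\Bigr).
\]

We use Duhamel's formula, $U(t)-H(t)=-\int_0^te^{-(t-s)\Box_k}R(s)\,ds$. Let $m_1$
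and $m_\infty$ be the suprema of $\norm{U(t)}_{L^1}$ and
$\norm{U(t)}_{L^\infty}/\sigma(t,x_0)$ over all $x_0$ and $t\le T_0k^{-2/3}$. For
each $k$ they are finite, by the diamagnetic inequality. The number $m_1$ bounds the
semigroup on $L^1$ and on $L^\infty$. Thus
$\norm{U-H}_{L^1}\le Ck^{2/3}t\,m_1$.

For $s\ge t/2$, the $L^\infty$ norm of the integrand is at most
$Ck^{2/3}m_1\sigma(t,x_0)$. For $s\le t/2$, it is at most
$m_\infty\int\sigma(t-s,x)|R(s,x)|\,dx$. The $\kappa_j$ are Lipschitz and
$kt\le s^{-1/2}$, so
\[
\sigma(t-s,x)\le C\sigma(t,x_0)(1+|x|/\sqrt s)^n .
\]
Hence $\norm{U-H}_{L^\infty}\le Ck^{2/3}t\,(m_1+m_\infty)\sigma(t,x_0)$. These two
estimates give $m_1+m_\infty\le C+CT_0(m_1+m_\infty)$, and the lemma follows for
small $T_0$. We used only bounded geometry and bounds on the field and its first
derivatives, so the proof applies to $\Box_k^x$.
\end{proof}

\subsection{Proof of Theorem \ref{Degenerate}}

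At $t=T_0k^{-2/3}$ the semigroup is uniformly bounded on $L^1$ and $L^\infty$, hence
on $L^2$. This gives $\Box_k\ge-Ck^{2/3}$, and likewise for $\Box_k^x$. After
decreasing $T_0$, Lemma \ref{Heat} also gives
$U(t)(x_0)\asymp\sigma(t,x_0)$.

The upper bound in (1) follows from
$\Pi_{k,\lambda}(x_0,x_0)\le e\,U(1/\lambda)(x_0)$. For the lower bound let
$t=b/\lambda\le T_0k^{-2/3}$. For large $a_0$ there is no spectrum below $-\lambda$,
and the spectral theorem gives
\[
U(t)(x_0)\le C\,\Pi_{k,\lambda}(x_0,x_0)+e^{-b/2}U(t/2)(x_0).
\]
Choose the constant $b$ so large that the last term is at most half the left side,
and then take $a_0\ge b/T_0$. This proves (1).

For (2), let $U'(t)$ be the heat kernel of $\Box_k^{x_0}$ with pole at $0$, in its
own gauge \eqref{gauge}. Fix $0<T\le T_0$ and $0<\alpha<1/2$. Put $t=Tk^{-2/3}$,
$\sigma=\sigma(t,x_0)$ and $r=k^{-3/10}$. Let $\chi$ be a cutoff to $|x|\le r$, equal
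to one for $|x|\le r/2$, with $|d\chi|\le C/r$. Consider
\[
I(s)=\int\chi\,U(s)\,\overline{U'(t-s)}\,dx,\qquad\alpha t\le s\le(1-\alpha)t .
\]
Both kernels are approximated by the same Mehler kernel, so
$\norm{\chi U(\alpha t)-U'(\alpha t)}_{L^1}\le C\alpha+o(1)$. By the semigroup
property and the $L^\infty$ bound, $I(\alpha t)$ differs from $U'(t)(0)$ by at most
$(C\alpha+o(1))\sigma$. In the same way, $I((1-\alpha)t)$ differs from $U(t)(x_0)$
by at most $(C\alpha+o(1))\sigma$.

To estimate $I'(s)$, note that $\norm{U(s)}^2_{L^2}\le C_\alpha\sigma$ by Lemma
\ref{Heat}. The spectral theorem then gives
$\norm{\nabla^{(k)}U(s)}_{L^2}^2\le C_\alpha k\sigma$. Moreover $U(s)$ is
$O(k^{-\infty})$ in $L^2(|x|\ge r/2)$. Indeed,
$|U(1/k)|\le Ck^ne^{-ck\,d(x,x_0)^2}$ by the diamagnetic inequality, and for the
remaining time we apply the Davies--Gaffney estimate
\[
\norm{\one_We^{-s\Box_k}\one_{W'}}\le\exp\bigl(Ck^{2/3}s-d(W,W')^2/4s\bigr).
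\]
The same bounds hold for $U'$.

Now differentiate $I$ and integrate by parts once in each term. The terms containing
$d\chi$ are $O(k^{-\infty})$. On $\supp\chi$ the two metrics differ by $O(r^2)$ and
their derivatives by $O(r)$. The magnetic potentials differ by $O(kr^3)$, and the
scalar potentials by $O(kr^2)$. Therefore
\[
t|I'(s)|\le C_\alpha\sigma t\,(kr^2+k^{1/2}r+k^{3/2}r^3+k^2r^6)
\le C_\alpha\sigma k^{-1/15}.
\]
Letting $k\to\infty$ and then $\alpha\to0$, we obtain
$U(t)(x_0)-U'(t)(0)=o(\sigma)$, uniformly in $x_0$.

Finally take any sequence of points $x=x_k$. The two functionals of $f$ in (2),
divided by $\prod_j(k\kappa_j+k^{2/3})$, are positive measures on $[-C,\infty)$. For
each $T\in(0,T_0]$ their Laplace transforms are bounded and differ by $o(1)$. Along
a subsequence both measures converge vaguely. The bound at $T/2$ shows that their
transforms at $T$ converge too. By uniqueness of the Laplace transform the two limits
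coincide. This proves (2). \qed

\subsection{Proof of Corollary \ref{Optimal}}

If $k\kappa_1^3\ge C$, then $\ell=c\kappa_1$ and $\lambda=k^{2/3}$ satisfy
\eqref{window}. This gives the expansion and (1). Since $p_1(0)=0$, the error in (2)
at such a point is
\[
O(\rho_k\eps^2)=O(k^{n-1}\kappa_1^{-2})=O(k^{n-1/3}).
\]
Where $k\kappa_1^3\le C$, both terms in (2) are $O(k^{n-1/3})$, by Theorem
\ref{Degenerate}(1) and monotonicity in $\lambda$.

For optimality we use the second term of the Bergman kernel expansion
\cite[Theorem 4.1.3]{MM3}. For a positive field $B\,dx_1\wedge dx_2$ on a flat
two-torus, the Bergman kernel of $L^k$ on the diagonal is
\[
\frac{kB}{2\pi}+\frac1{8\pi}(\del_1^2+\del_2^2)\log B+O(k^{-1}).
\]
On such a torus $\Box_k=2\bar\del^*\bar\del$ has no spectrum in $(0,ck)$, so
$\Pi_{k,\lambda}$ is the Bergman projector for fixed $\lambda$ and large $k$. Since
$p_2$ is locally determined, this formula computes $p_2(0)$ for every field on a flat
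surface, at the points where it is positive.

Take $\omega=\sin x_1\,dx_1\wedge dx_2$ on $(\bbR/2\pi\bbZ)^2$. At a point where
$\kappa_1=\sin x_1$ and $k\kappa_1^3=R$ is large, Theorem \ref{Main} with
$\lambda=k\kappa_1$ gives
\begin{equation}\label{second}
\frac{\Pi_{k,k\kappa_1}(x,x)}{\rho_k(x)}=1-\frac1{4R}+O(R^{-3/2}).
\end{equation}
For $n>1$, take the product with a flat torus carrying a constant field with all
strengths equal to one. The operator on that factor has spectrum $2k\bbN_0$. For
fixed $R$ and large $k$ the projector is therefore a tensor product, and
\eqref{second} holds up to $o(1)$ as $k\to\infty$.

Now let $\lambda_k$ be arbitrary. If $k^{-2/3}\lambda_k$ is bounded, then
$\lambda_k\le k\kappa_1$ at these points for every large $R$. By monotonicity in
$\lambda$, the ratio $\Pi_{k,\lambda_k}(x,x)/\rho_k(x)$ is eventually at most
$1-1/(8R)$. If $k^{-2/3}\lambda_k$ is unbounded, the ratio is unbounded, by Theorem
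\ref{Degenerate}(1). In neither case does it tend to one. Since $R$ can be taken
arbitrarily large and $\rho_k\asymp k^{n-1/3}$ at these points, both assertions
follow. \qed

\end{document}
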